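\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb Z}
\newcommand{\up}[1]{{}^{*}#1}

\title{Generic twists and embeddings of limit groups\\ into Lyndon's completions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a simpler proof of a theorem of Kharlampovich and Myasnikov: if
$\Gamma$ is a non-abelian torsion-free relatively hyperbolic group with free
abelian parabolics, then a finitely generated $\Gamma$-group has the universal
theory of $\Gamma$ exactly when it embeds into Lyndon's completion
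$\Gamma^{\Z[t]}$. We start from a suitable proper quotient and twist it along
finitely many splittings, in cyclic order, extending one centralizer each
time. An elementary argument shows that the kernel dies after finitely many
steps. This argument takes the place of JSJ decompositions, Makanin--Razborov
diagrams, NTQ groups and the analysis of quadratic equations.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $\mathcal G$ be the class of non-abelian torsion-free groups that are
finitely generated and hyperbolic relative to finitely many free abelian
subgroups of finite rank. Fix $\Gamma\in\mathcal G$. A \emph{$\Gamma$-group} is
a group containing $\Gamma$, and a \emph{$\Gamma$-embedding} is an embedding
that is the identity on $\Gamma$. Two $\Gamma$-groups are
\emph{$\Gamma$-universally equivalent} if they satisfy the same universal
sentences with constants from $\Gamma$. Kharlampovich and Myasnikov
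\cite[Theorem~C]{KM} proved that the finitely generated groups
$\Gamma$-universally equivalent to $\Gamma$ are the finitely generated
$\Gamma$-subgroups of $\Gamma^{\Z[t]}$. They had treated free groups in
\cite{KM98}, and the easier implication goes back to \cite{BMR}. This paper
gives a new proof of their theorem.

The proof in \cite{KM} follows a branch of Groves' Makanin--Razborov diagram
\cite{Gr2} and uses the JSJ decomposition at each level to embed the group into
an NTQ group. It then embeds NTQ groups into $\Gamma^{\Z[t]}$ by constructing
solutions in general position for each type of quadratic equation. The
effective version \cite{KMac} also passes through NTQ groups. The related
descriptions of limit groups over free groups \cite{Se,BF,CG} rely on the JSJ
decomposition to find a quotient that is injective on prescribed subgroups.
Here no such quotient has to be identified in advance.

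We quote two substantial results. One is the equational Noetherian property of
$\Gamma$, which is also an input of \cite{KM}. It is due to Groves, and for
linear $\Gamma$ it follows from the Hilbert basis theorem. The other is the
structure theorem for actions on real trees. The remaining quotations are
standard facts about completions, relatively hyperbolic groups and surfaces. No
result of \cite{KM} is used.

\subsection{Equations and limit groups}

Fix a non-principal ultrafilter on $\mathbb N$, and write $\up G$ for the
ultrapower of a group $G$. Limits and estimates in $n$, and the words ``almost
all $n$'', refer to this ultrafilter. A \emph{limit group} is a finitely
generated subgroup of $\up\Gamma$. A family of homomorphisms \emph{separates} a
group if their kernels have trivial intersection.

By \cite[Theorem~5.16]{Gr2}, every coefficient-free system of equations in
finitely many variables is equivalent over $\Gamma$ to a finite subsystem. We
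use this only through the next lemma.

\begin{lemma}\label{noeth}
\begin{enumerate}
\item[(1)] Let $H$ be finitely generated and let $f:H\to\up\Gamma$ be a
homomorphism. Represent the images of the generators by sequences. For almost
all $n$, the $n$-th terms define a homomorphism $h_n:H\to\Gamma$ with
$\ker f\le\ker h_n$.
\item[(2)] There is no infinite sequence of proper epimorphisms
$H_1\to H_2\to\cdots$ of limit groups.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The relations of $f(H)$ are equivalent over $\Gamma$ to finitely many of
them, and these hold for almost all $n$.

(2) The relations of all the $H_j$ together are equivalent to those of a single
$H_i$. So every homomorphism $H_i\to\Gamma$ factors through $H_{i+1}$. But
these homomorphisms separate $H_i$, by (1).
\end{proof}

In the situation of (1) we write $f=(h_n)$.

\subsection{CSA groups and Lyndon's completions}\label{lyndon}

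A group is \emph{CSA} if its maximal abelian subgroups are malnormal. In such a
group, commutation is transitive on non-trivial elements, their centralizers
are the maximal abelian subgroups, and solvable subgroups are abelian. Groups
in $\mathcal G$ are CSA and their abelian subgroups are finitely generated
\cite{Gr1,Gr2}. Hence all subgroups of $\up\Gamma$ are torsion-free and CSA.

An \emph{extension of a centralizer} of a group $E$ is a group
\[
E(M)=\langle E,t\mid [t,M]=1\rangle ,
\]
where $M$ is the centralizer of a non-trivial element of $E$. Finitely many
such steps produce an \emph{iterated extension} of $E$. The completion
$\Gamma^{\Z[t]}$ is constructed in \cite{MR} by extending centralizers
repeatedly. We need only the standard consequence of this construction (see
\cite{MR,BMR}): a finitely generated $\Gamma$-group $\Gamma$-embeds into
$\Gamma^{\Z[t]}$ if and only if it $\Gamma$-embeds into an iterated extension
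of $\Gamma$. In particular, any two iterated extensions of $\Gamma$
$\Gamma$-embed into a third.

\begin{lemma}\label{britton}
Let $E$ be a non-abelian CSA group.
\begin{enumerate}
\item[(1)] For $L\le E$, the subgroup $\langle L,t\rangle$ of $E(M)$ is
$\langle L,t\mid[t,L\cap M]=1\rangle$.
\item[(2)] If $g\in E\setminus M$ and $w=tgtgt$, then
$\langle E,wEw^{-1}\rangle=E*wEw^{-1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Both parts follow from Britton's lemma. For (2), consider an alternating
product. Between the middle letters of consecutive copies of $w^{\pm1}$ stands
a word $gtut^{-1}g^{-1}$ or $g^{-1}t^{-1}utg$, with $1\ne u\in E$. If
$u\notin M$, this word is reduced. If $u\in M$, it equals
$g^{\pm1}ug^{\mp1}\notin M$. So the middle letters never cancel.
\end{proof}

\subsection{Relatively hyperbolic groups}\label{relhyp}

Let $G\in\mathcal G$ have parabolic subgroups $P_1,\dots,P_r$. Its
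\emph{relative Cayley graph} is taken with respect to the disjoint union of a
finite generating set and the sets $P_i\setminus\{1\}$. Two edges labelled from
the same $P_i$ are \emph{connected} if they lie in the same coset of $P_i$. A
parabolic edge of a cycle is \emph{isolated} if it is connected to no other
edge of the cycle. We use the following facts.

\begin{enumerate}
\item[(R1)] The relative Cayley graph is hyperbolic, and every non-trivial
element not conjugate into some $P_i$ is loxodromic \cite{O1}. There are two
loxodromic elements with no common fixed point at infinity \cite{O2}.
\item[(R2)] The action is acylindrical: for each $\varepsilon$ there are $L,N$
such that at most $N$ elements move each of two given points at distance
$\ge L$ by at most $\varepsilon$ \cite[Proposition~5.2]{O3}. The stable
translation lengths of loxodromic elements have a positive lower bound
\cite[Lemma~2.2]{Bo}.
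\item[(R3)] Only finitely many elements occur as labels of isolated edges in
cycles of a given length \cite[Lemma~2.27]{O1}.
\item[(R4)] Any maximal abelian subgroup $M$ can be taken to be one of the
parabolic subgroups \cite{O2}. Hence $G(M)=G*_M(M\times\Z)$ belongs to
$\mathcal G$ \cite[Theorem~0.1(2)]{Da}.
\end{enumerate}

\subsection{Big powers}

We state the big powers property in terms of the ultrapower. The argument is
Osin's, as presented in \cite[Proposition~1.1]{KM}.

\begin{prop}\label{big}
The subgroup $\widehat G=\langle G,\up P_1,\dots,\up P_r\rangle$ of $\up G$ is
the group obtained from $G$ by amalgamating $\up P_i$ along $P_i$ for each $i$.
\end{prop}

\begin{proof}
Otherwise there is a relation $g_0p_1g_1\cdots p_kg_k=1$ in $\up G$, where
$k\ge1$, $g_j\in G$, $p_j\in\up P_{i_j}\setminus P_{i_j}$, and
$g_j\notin P_{i_j}$ whenever $i_j=i_{j+1}$. Write each $g_j$ as a non-empty
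word in the finite generating set. For almost all $n$ we get a cycle of a fixed
length $l$ with $k$ parabolic edges. Since $p_j\notin G$, by (R3) we can choose
$n$ so that none of their labels occurs on an isolated edge in a cycle of
length $\le l$.

Then two of these edges, with indices $j<j'$, are connected. Take $j'-j$
minimal. The condition on $g_j$ gives $j'>j+1$. Close up the path strictly
between the two edges by at most one parabolic edge. By minimality, the edge
with index $j+1$ is isolated in the new cycle, a contradiction.
\end{proof}

\begin{cor}\label{easy}
\begin{enumerate}
\item[(1)] Every iterated extension of $\Gamma$ lies in $\mathcal G$ and is
$\Gamma$-universally equivalent to $\Gamma$.
\item[(2)] Every finite subset of $\widehat\Gamma$ lies in a subgroup that is
an iterated extension of $\Gamma$.
\end{enumerate}
\end{cor}

\begin{proof}
(1) Let $G\in\mathcal G$, and let $M$ be the centralizer of $u\ne1$. The
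sequence $(u^n)$ and $M$ generate $M\times\Z$ in $\up M$. By (R4) and
Proposition~\ref{big}, $G\le G(M)\le\up G$. So $G(M)$ is $G$-universally
equivalent to $G$. Now use induction.

(2) The group $\up P_i/P_i$ is torsion-free. So a finitely generated subgroup
of $\up P_i$ containing $P_i$ has the form $P_i\times\Z^k$. Amalgamating it
amounts to $k$ extensions of centralizers.
\end{proof}

\subsection{Main results and the plan of the proof}

\begin{main}[Kharlampovich--Myasnikov]\label{A}
Let $\Gamma\in\mathcal G$. For a finitely generated $\Gamma$-group $H$ the
following are equivalent:
\begin{enumerate}
\item[(1)] $H$ is $\Gamma$-universally equivalent to $\Gamma$;
\item[(2)] $H$ admits a $\Gamma$-embedding into $\Gamma^{\Z[t]}$.
\end{enumerate}
Moreover, every limit group over $\Gamma$ embeds into $\Gamma^{\Z[t]}$.
\end{main}

We treat the cases with and without constants together. A \emph{limit pair}
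$(H,A)$ consists of a limit group $H$ and a subgroup $A\le H$ equal to $1$ or
to the diagonal copy of $\Gamma$. Homomorphisms from $H$ to $\Gamma$-groups are
then required to be the identity on $A$. The pair is \emph{reducible} if
\[
H=U*V\quad(U,V\ne1)\qquad\text{or}\qquad
H=\langle U,t\mid[t,C]=1\rangle\quad(C\le U\text{ abelian}),
\]
with $A\le U$ in both cases. A \emph{splitting} will be a one-edge splitting of
$H$ over a maximal abelian subgroup, with $A$ elliptic. To \emph{twist} a
homomorphism is to conjugate one side of the splitting, or to multiply the
stable letter, by an element centralizing the image of the edge group. Precise
definitions are in Section~\ref{twists}.

The proof has two steps. The first is a form of the shortening argument of Rips
and Sela, and is proved in Section~\ref{short}.

\begin{main}\label{B}
Let $(H,A)$ be a limit pair that is not reducible, and suppose that $H$ does
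not embed into $\widehat\Gamma$. Then there are splittings $T_1,\dots,T_m$ and
a finite set $F\subset H\setminus\{1\}$ such that every homomorphism
$H\to\Gamma$ can be changed, by a sequence of twists along the $T_j$, into one
that kills an element of $F$.
\end{main}

The second step is the new ingredient. Its proof, in Section~\ref{embed}, is
elementary and does not depend on Section~\ref{short}.

\begin{main}\label{C}
Let $T_1,\dots,T_m$ be splittings of a limit pair $(H,A)$, and let $f:H\to E$
be a homomorphism to an iterated extension of $\Gamma$. Consider all
homomorphisms $H\to\Gamma$ obtained by sequences of twists along the $T_j$ from
those that kill $\ker f$. If they separate $H$, then $H$ embeds into an
iterated extension of $E$.
\end{main}

Theorem~\ref{A} follows by induction on proper quotients, at the end of
Section~\ref{embed}.

\section{Splittings and twists}\label{twists}

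Fix a limit pair $(H,A)$.

\begin{definition}
A \emph{splitting} is an action of $H$ on a simplicial tree $T$, without
inversions and with one orbit of edges, such that the edge stabilizers are
non-trivial maximal abelian subgroups of $H$ and $A$ fixes a vertex.
\end{definition}

There are only countably many splittings. Indeed, an edge group is the
centralizer of an element, and a vertex group is generated by one or two edge
groups and finitely many elements. By malnormality, non-trivial elements that
fix different edges do not commute.

Choose a base vertex $v$ fixed by $A$ and an oriented edge $e$ starting at $v$,
with stabilizer $C$. Let $f:H\to E$ be a homomorphism, and let $z\in E$
centralize $f(C)$. \emph{If $f(C)=1$, we allow only $z=1$.} Label each oriented
edge $ge$ by $f(g)zf(g)^{-1}$, and its reverse by the inverse element. Let
$z(u,u')$ be the product of the labels along the path from $u$ to $u'$. Then
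\[
z(u,u')z(u',u'')=z(u,u''),\qquad z(gu,gu')=f(g)z(u,u')f(g)^{-1}.
\]
Consequently the formula
\begin{equation}\label{twist}
f_z(g)=z(v,gv)f(g)
\end{equation}
defines a homomorphism, the \emph{twist} of $f$ by $z$ along $T$. It has the
following properties.

\begin{enumerate}
\item[(T1)] On the stabilizer of a vertex $u$, it is $f$ conjugated by
$z(v,u)$. In particular it agrees with $f$ on $A$ and on $C$.
\item[(T2)] Twisting $f_z$ by $z^{-1}$ gives back $f$. Indeed, $f_z$ is
obtained by conjugating the second factor of an amalgam by $z$, or by
multiplying the image of a stable letter by $z$.
\item[(T3)] Replacing $v$ in \eqref{twist} by any other vertex changes $f_z$
only by a conjugation.
\end{enumerate}

The twists of the identity of $H$ by elements of $C$ are the usual Dehn twists.
If $\tau$ is one of them, then $f\circ\tau$ is a twist of $f$. Twists by
parabolic elements are among the bending moves of \cite{Al,Gr2}.

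\begin{definition}
Let $E\in\mathcal G$. If $f(C)\ne1$, let $M$ be the centralizer of $f(C)$ in
$E$. The \emph{generic twist} of $f$ along $T$ is $f_t:H\to E(M)$, where $t$ is
the new stable letter. If $f(C)=1$, the generic twist is $f$ itself.
\end{definition}

This is the usual way to map a double into an extension of a centralizer;
compare \cite{Ba}, \cite{CG} and \cite[Lemma~3.2]{KM}. Here, however, $f$ need
not be injective on the vertex groups.

\begin{lemma}\label{special}
Let $f'$ be the generic twist of $f$ along $T$. Then $\ker f'\le\ker f$. If
$h:H\to\Gamma$ kills $\ker f$, then every twist of $h$ along $T$ kills
$\ker f'$.
\end{lemma}

\begin{proof}
Sending $t$ to $1$ turns $f'$ into $f$. This proves the first claim, and also
the second when $h(C)=1$. Suppose $h(C)\ne1$, and let $z$ centralize $h(C)$.
Write $h=\bar h\circ f$, with $\bar h$ defined on $L=f(H)$. The abelian group
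$\bar h(L\cap M)$ contains $h(C)$, so it commutes with $z$. By
Lemma~\ref{britton}(1), $\bar h$ extends to $\langle L,t\rangle$ by
$t\mapsto z$. Then $h_z=\bar h\circ f'$.
\end{proof}

\section{Twisting into proper quotients}\label{short}

In this section we prove Theorem~\ref{B}. The method is that of
\cite{RS,Se,Gr2}, applied to an acylindrical action as in \cite{GH}. We give
the proof because we need a version with constants and with a finite list of
splittings.

\subsection{Two quoted results}

Arcs are non-degenerate, and stabilizers of arcs and tripods are pointwise. The
following is a special case of Guirardel's form of the Rips--Sela structure
theorem.

\begin{theorem}[{\cite[Theorem~5.1]{Gu}}]\label{rips}
Let a finitely generated torsion-free group $H$ act minimally and non-trivially
on a real tree $R$, and let $A\le H$ fix a point. Suppose that tripod
stabilizers are trivial, that an arc with non-trivial stabilizer has the same
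stabilizer as its subarcs, and that $H$ does not split over the trivial group
relative to $A$. Then $R$ is covered by an invariant family of closed
non-degenerate subtrees, called pieces. Two pieces share at most one point, and
each arc is covered by finitely many pieces. A piece $Y$, with setwise
stabilizer $Q$, is of one of three types:
\begin{enumerate}
\item[(i)] a line, on which $Q$ acts with dense orbits through a finitely
generated group of isometries;
\item[(ii)] an arc with no branch point of $R$ in its interior;
\item[(iii)] the tree dual to an arational measured foliation on a compact
surface $\Sigma$, with $\chi(\Sigma)<0$ and $Q=\pi_1(\Sigma)$.
\end{enumerate}
\end{theorem}

In type (iii), $Q$ acts on $Y$ with trivial arc stabilizers, and the
non-trivial point stabilizers are the boundary subgroups. The \emph{skeleton}
is the simplicial tree whose vertices are the pieces and the points lying in at
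least two pieces, with edges given by incidence. It is a minimal $H$-tree in
which $A$ is elliptic \cite[\S1]{Gu}.

\begin{lemma}[Rips--Sela]\label{surface}
In type (iii), let $D\le\operatorname{Aut}(Q)$ be generated by the inner
automorphisms and the Dehn twists about two-sided simple closed curves. There
are $\alpha_k\in D$ and $y_k\in Y$ such that $d(y_k,\alpha_k(q)y_k)\to0$ for
every $q\in Q$.
\end{lemma}

\begin{proof}
By \cite[\S5]{RS} there is such a sequence $\varphi_k$ in the group of
automorphisms induced by homeomorphisms of $\Sigma$. The subgroup $D$ has
finite index in this group \cite{FM,St}.\footnote{The paper \cite{St} treats
non-orientable surfaces of genus at least $3$. In genus $1$ and $2$ the closed
surface has finite mapping class group. Adding a puncture keeps the index
finite, by the Birman exact sequence: a push along a two-sided simple loop is a
product of two twists, and such loops normally generate a subgroup of index at
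most $2$ in the fundamental group.} Along a subsequence,
$\varphi_k=\alpha_k\beta$ with $\alpha_k\in D$ and $\beta$ fixed, and then
$\alpha_k(q)=\varphi_k(\beta^{-1}(q))$.
\end{proof}

\subsection{The limit tree}

Let $X$ be the relative Cayley graph of $\Gamma$, and let $S$ be a finite
generating set of $H$. For $h:H\to\Gamma$ put
\[
|h|=\min_{o\in\Gamma}\ \sum_{s\in S}d(o,h(s)o).
\]
This integer is invariant under conjugation. So, by (T3), we may use any base
vertices when computing the effect of twists on it.

Suppose that Theorem~\ref{B} fails. Enumerate the splittings and the
non-trivial elements of $H$. For each $n$ there is an equivalence class of
homomorphisms, under twists along the first $n$ splittings, no member of which
kills any of the first $n$ elements. Choose $h_n$ in this class with
$\lambda_n=|h_n|$ minimal. Then $(h_n)$ is an embedding $H\to\up\Gamma$, and we
identify $H$ with its image. By construction:
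\begin{quote}
$(*)$\quad Given finitely many splittings, for almost all $n$ no sequence of
twists along them makes $h_n$ shorter.
\end{quote}

Let $o_n$ realize $|h_n|$. We may assume that $d(1,o_n)=O(\lambda_n)$. For
$A=1$, conjugate $h_n$. For $A=\Gamma$, the two loxodromic elements in (R1)
move $o_n$ by $O(\lambda_n)$, so $o_n$ is within $O(\lambda_n)$ of both their
axes, and hence of $1$. Thus $H$ lies in the subgroup
\[
\Gamma_\lambda=\{(g_n)\in\up\Gamma: d(1,g_n)=O(\lambda_n)\}.
\]
If $\lambda_n$ is bounded, then $\Gamma_\lambda=\widehat\Gamma$, contrary to
the hypothesis. So $\lambda_n\to\infty$, and $\Gamma_\lambda$ acts on the real
tree $X_\infty=\lim(X,d/\lambda_n,1)$. The next lemma is standard; compare
\cite[Lemma~4.7]{GH}.

\begin{lemma}\label{cone}
Let $1\ne c\in\Gamma_\lambda$ fix an arc $[a,b]$ of $X_\infty$.
\begin{enumerate}
\item[(1)] Every $c'\in\Gamma_\lambda$ that fixes $[a,b]$ commutes with $c$.
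\item[(2)] The fixed set of $c$ is a line. The centralizer of $c$ in
$\Gamma_\lambda$ acts on this line as the full group of translations.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $a=(a_n)$, $c=(c_n)$ and so on. In this proof ``bounded'' means bounded
by a constant depending only on the action of $\Gamma$ on $X$.

(1) For each fixed $k$, the elements $c_n^k$ and $c_n'$ move $a_n$ and $b_n$ by
$o(\lambda_n)$. By hyperbolicity they act on the middle half of $[a_n,b_n]$ as
shifts by $o(\lambda_n)$, up to bounded error. Their commutator therefore moves
the middle third a bounded distance. By (R2), $[c^k,c']=[c^l,c']$ for some
$k\ne l$. So $c'$ commutes with $c^{k-l}$, and hence with $c$.

(2) Suppose that almost all $c_n$ are parabolic. Then all powers of $c_n$ move
some vertex $p_n$ by at most $1$. We may assume
$d(p_n,a_n)\ge d(a_n,b_n)/2$. For each fixed $k$, the element $c_n^k$ moves the
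first half of $[p_n,a_n]$ a bounded distance. By (R2), $c$ has finite order,
which is impossible.

So $c_n$ is loxodromic. Its stable translation length $\sigma_n$ is
$o(\lambda_n)$. Join its fixed points at infinity by a path $\ell_n$ that is
geodesic up to bounded additive error. As $\sigma_n$ is bounded below, there is
a fixed $k$ such that $d(y,c_n^ky)\ge2d(y,\ell_n)-O(1)$ for all $y\in X$. Hence
the fixed set of $c$ lies in the line $\ell=\lim\ell_n$. An element commuting
with $c_n$ fixes both ends of $\ell_n$, so it shifts $\ell_n$ up to bounded
error. Thus the centralizer of $c$ acts on $\ell$ by translations, and $c$
itself fixes $\ell$. The element
$(c_n^{\lfloor r\lambda_n/\sigma_n\rfloor})$ translates $\ell$ by any given
real number $r$.
\end{proof}

It follows that arc stabilizers are abelian and tripod stabilizers are trivial.
Also, an element fixing a subarc of $[a,b]$ commutes with $c$, and so fixes the
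whole fixed line of $c$.

Every $x\in X_\infty$ satisfies $\sum_s d(x,sx)\ge1$, with equality at
$o=(o_n)$. So $H$ has no fixed point, and it has a minimal subtree $R$. The
finitely generated group $A$ fixes the base point of $X_\infty$, and hence a
point of $R$. Let $x$ be the projection of $o$ to a finite subtree of $R$ that
meets the axis or fixed set of every $s\in S$. The projection does not increase
the distance to any of these sets, so
\begin{equation}\label{one}
\sum_{s\in S}d(x,sx)=1 .
\end{equation}
By minimality, the translates of the segments $[x,sx]$ cover $R$.

\subsection{Proof of Theorem \ref{B}}

Since $(H,A)$ is not reducible, edge stabilizers are non-trivial in every
minimal simplicial $H$-tree in which $A$ is elliptic. Theorem~\ref{rips}
applies to $R$. The stabilizer of a piece of type (i) or (ii) is solvable,
hence abelian. So in each type the point stabilizers of $Q$ on $Y$ are abelian.
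Therefore, if $A=\Gamma$, a point fixed by $A$ lies in at least two pieces. We
now show that a piece $Y$ of any type gives a contradiction.

\medskip\noindent\emph{Type (i).}
The abelian group $Q$ acts on $Y$ by translations. The kernel $N$ of this
action contains the stabilizers of the adjacent edges of the skeleton, and
$Q/N$ is free abelian and non-trivial. Write $Q=C\times\langle t\rangle$ with
$N\le C$. In the graph of groups of the skeleton replace $Q$ by $C$, and let
$U$ be the resulting fundamental group. Then
$H=U*_C(C\times\langle t\rangle)$, and $A$ is conjugate into $U$. So $(H,A)$ is
reducible, a contradiction.

\medskip\noindent\emph{Type (ii).}
Choose an arc $I=[a,b]$ in the interior of $Y$ that misses the midpoint of $Y$
and the orbit of $x$. Its translates are equal or disjoint. Collapsing the
components of the complement of their interiors gives a minimal simplicial tree
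$T$, with one orbit of edges and with $A$ elliptic. The stabilizer $C$ of $I$
is abelian and non-trivial. Take $1\ne c\in C$, with fixed line $\ell$, and let
$M$ be the centralizer of $c$ in $H$.

Suppose $M\ne C$. Then $M$ translates $\ell$ non-trivially, so
$\ell\subset R$. A translate $gI$ that meets $\ell$ lies in $\ell$ and is fixed
by $c$, so $g\in M$ by malnormality. Hence some $t\in M$ takes $I$ to the next
translate along $\ell$. Then $T$ is the tree of an HNN extension
$\langle U,t\mid[t,C]=1\rangle$, and $(H,A)$ is reducible. Thus $M=C$, and $T$
is a splitting.

By Lemma~\ref{cone} there is $z=(z_n)\in\Gamma_\lambda$ that commutes with $c$
and satisfies $zb=a$. Let $f$ be the twist by $z$ of the inclusion
$H\to\Gamma_\lambda$, based at the vertex containing $x$. Suppose that $[x,sx]$
crosses the translates $[a_1,b_1],\dots,[a_k,b_k]$ of $I$, in this order and
direction. Their labels $\zeta_j$ satisfy $\zeta_jb_j=a_j$, and
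$f(s)=\zeta_1\cdots\zeta_ks$. So the segments
\[
[x,a_1],\quad\zeta_1[b_1,a_2],\quad\dots,\quad\zeta_1\cdots\zeta_k[b_k,sx]
\]
form a path from $x$ to $f(s)x$ of length $d(x,sx)-k\,d(a,b)$. For some $s$ we
have $k>0$, so $\sum_s d(x,f(s)x)<1$ by \eqref{one}. For almost all $n$, the
element $z_n$ commutes with $h_n(c)\ne1$, hence with $h_n(C)$, and the twist by
$z_n$ shortens $h_n$. This contradicts $(*)$.

\medskip\noindent\emph{Type (iii).}
Let $Y_0$ be the set of points of $Y$ with non-trivial stabilizer in $Q$. It
contains every point that $Y$ shares with another piece, because edge
stabilizers of the skeleton are non-trivial. Call a piece \emph{outer} if it is
not a translate of $Y$. Let $Z$ be the union of $HY_0$ and the outer pieces.

Let $\gamma$ be a two-sided simple closed curve that is not parallel to the
boundary and bounds neither a disc nor a M\"obius band. (Twists about the other
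two-sided curves are inner on $Q$.) In the skeleton, replace the vertex $Y$
equivariantly by the $Q$-tree dual to $\gamma$, and collapse the old edges. The
resulting tree $T_\gamma$ is a splitting. Indeed, $A$ is elliptic, and the
centralizer of $\gamma$ in $H$ preserves the axis of $\gamma$ in $Y$, so it
lies in $Q$ and equals $\langle\gamma\rangle$. Take a base vertex $v$ in the
$Q$-tree, and twist the identity of $H$ by $z=\gamma^{\pm1}$. This extends the
Dehn twists of $Q$ about $\gamma$ to $H$. Hence every element of $D$ extends to
an automorphism $\alpha$ of $H$ that is a product of such twists and
conjugations by elements of $Q$.

For each such $\alpha$ there is a map $\Phi:Z\to Z$ such that
\begin{itemize}
\item $\Phi(gp)=\alpha(g)\Phi(p)$ for $g\in H$, and $\Phi(Y_0)\subset Y_0$;
\item $\Phi$ maps each outer piece isometrically onto an outer piece.
\end{itemize}
For conjugation by $q$, take $\Phi(p)=qp$. For a twist, let $w(p)$ be the
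vertex of $T_\gamma$ determined by $p\in Z$. The map $w$ is equivariant and
constant on outer pieces, and it sends $p\in Y_0$ to the vertex of the $Q$-tree
fixed by its boundary subgroup. Take $\Phi(p)=z(v,w(p))\,p$, and note that
$z(v,w(p))\in Q$ when $p\in Y_0$. For a product, compose these maps.

Let $\alpha_k$ and $y_k$ be given by Lemma~\ref{surface}, with corresponding
maps $\Phi_k$. If $p\in Y_0$ is fixed by $1\ne q\in Q$, then $\Phi_k(p)$ is the
only fixed point of $\alpha_k(q)$ in $Y$. Hence
\[
d(y_k,\Phi_k(p))=\tfrac12\,d(y_k,\alpha_k(q)y_k)\to0 .
\]
If $x\notin Z$, we may suppose that $Y$ was chosen in its orbit to contain $x$.
Then $x$ has trivial stabilizer and $Hx\cap Y=Qx$. In this case extend $\Phi_k$
by $\Phi_k(gx)=\alpha_k(g)y_k$. In either case $d(y_k,\Phi_k(p))\to0$ for every
$p\in Y\cap(Z\cup Hx)$.

Cut each $[x,sx]$ into maximal arcs lying in pieces. If such an arc lies in an
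outer piece, $\Phi_k$ preserves the distance between its endpoints. If it lies
in a translate of $Y$, the distance between the images of its endpoints tends
to $0$. At least one arc is of the second kind. By \eqref{one}, for some $k$
the point $x'=\Phi_k(x)$ satisfies $\sum_s d(x',\alpha_k(s)x')<1$. So
$|h_n\circ\alpha_k|<|h_n|$ for almost all $n$. Up to conjugation,
$h_n\circ\alpha_k$ is obtained from $h_n$ by twists along finitely many
$T_\gamma$ that do not depend on $n$. This contradicts $(*)$ and proves
Theorem~\ref{B}. \qed

\section{Embeddings into extensions of centralizers}\label{embed}

\subsection{Proof of Theorem \ref{C}}

Starting from $f_0=f$, take generic twists along
\[
T_1,\dots,T_m,\ T_1,\dots,T_m,\ \dots
\]
in turn. (For quadratic equations over free groups, a particular sequence of
Dehn twists is iterated in a similar spirit in \cite{KM05}.) This gives
homomorphisms $f_i:H\to E_i$ to iterated extensions of $E$, and
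$E_i\in\mathcal G$ by Corollary~\ref{easy}. Put $K_i=\ker f_i$. By
Lemma~\ref{special} the $K_i$ decrease. Each $T_j$ is used infinitely often, so
the same lemma shows that every homomorphism in the statement of the theorem
kills some $K_i$. Therefore
\begin{equation}\label{cap}
\bigcap_iK_i=1 .
\end{equation}
Call a subgroup $W\le H$ \emph{good} if $W\cap K_i=1$ for large $i$. We must
show that $H$ is good.

\begin{lemma}\label{base}
A subgroup that is elliptic in all the $T_j$ is good. Every abelian subgroup of
$H$ is finitely generated.
\end{lemma}

\begin{proof}
If $W$ is elliptic in all the $T_j$, then $W\cap K_i$ does not depend on $i$,
by (T1). It is trivial by \eqref{cap}.

Let $W$ be abelian and not cyclic. It cannot act freely on $T_j$, so it
preserves the fixed set of some non-trivial elliptic element. This set is a
vertex or a single edge, so $W$ is elliptic. Thus $W$ embeds into
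$E\in\mathcal G$, and is finitely generated.
\end{proof}

The next lemma is the main point. Infinitely many cancellations have to be
excluded, but they come in finitely many cosets of abelian groups.

\begin{lemma}\label{step}
Let $W\le H$ be finitely generated, and let $T$ be one of the $T_j$. If the
stabilizer $W_u$ of every vertex $u$ of $T$ is good, then $W$ is good.
\end{lemma}

\begin{proof}
Choose a $W$-invariant subtree $T_W$ that contains the base vertex $v$ and has
finitely many $W$-orbits of edges. We claim that, for all large $i$,
\begin{quote}
$(**)$\quad the $f_i$-images of the $H$-stabilizers of two distinct adjacent
edges of $T_W$ never commute with each other.
\end{quote}
Up to the action of $W$, every pair of adjacent edges has the form
$(e_1,we_2)$, where $e_1,e_2$ meet at $u$, the triple $(u,e_1,e_2)$ belongs to
a finite list, and $w\in W_u$. Fix a triple, and non-trivial elements
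$c_1,c_2\in H$ fixing $e_1,e_2$. Consider only $i$ so large that $f_i$ is
injective on $W_u$ and kills neither $c_1$ nor $c_2$. Put
\[
B_i=\{w\in W_u:[c_1,wc_2w^{-1}]\in K_i\},\qquad
D_i=\{w\in W_u:[w,c_2]\in K_i\}.
\]
Both sequences decrease. Since $E_i$ is CSA, the set $B_i$ is empty or is a
left coset of the group $D_i$.

The map $f_i$ embeds $D_i$ into the centralizer of $f_i(c_2)$, so $D_i$ is free
abelian of finite rank. Transitivity of commutation in $E_{i+1}$ shows that
$D_i/D_{i+1}$ is torsion-free. So the rank drops whenever $D_{i+1}\ne D_i$, and
the sequence $D_i$ stabilizes. Hence the sequence $B_i$ stabilizes too. By
\eqref{cap}, its final value consists of those $w$ for which $c_1$ commutes
with $wc_2w^{-1}$ in $H$. For these $w$, the unoriented edges $e_1$ and $we_2$
coincide. This proves $(**)$.

Now choose $i$ so that $(**)$ holds, $f_i$ is injective on $W_v$ and
non-trivial on the edge group $C$, and $f_{i+1}:H\to E_i(M)$ is the generic
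twist along $T$. Let $1\ne g\in W$. If $gv=v$, then
$f_{i+1}(g)=f_i(g)\ne1$. Otherwise the geodesic from $v$ to $gv$ crosses edges
$g_1e,\dots,g_ke$ of $T_W$, where $g_j\in H$ and $k\ge1$. By \eqref{twist},
\[
f_{i+1}(g)=f_i(g_1)\,t^{\pm1}f_i(g_1^{-1}g_2)\,t^{\pm1}\cdots
t^{\pm1}f_i(g_k^{-1}g).
\]
If some $f_i(g_j^{-1}g_{j+1})$ lay in $M$, the images of the stabilizers of
$g_je$ and $g_{j+1}e$ would both lie in the abelian group
$f_i(g_j)Mf_i(g_j)^{-1}$, contrary to $(**)$. So $f_{i+1}(g)\ne1$ by Britton's
lemma.
\end{proof}

We now show, by induction on $j=0,\dots,m$, that every finitely generated
subgroup $W$ elliptic in $T_{j+1},\dots,T_m$ is good. The case $j=0$ is
Lemma~\ref{base}. Let $j>0$. The edge stabilizers of $W$ in $T_j$ are abelian,
hence finitely generated. Since $W$ is finitely generated, so are its vertex
stabilizers. They are elliptic in $T_j,\dots,T_m$, so they are good by
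induction. By Lemma~\ref{step}, $W$ is good. For $j=m$ we conclude that $H$ is
good. Theorem~\ref{C} is proved. \qed

\subsection{Proof of Theorem \ref{A}}

We first show that, for every limit pair $(H,A)$, the group $H$ embeds into an
iterated extension of $\Gamma$ by a map that is the identity on $A$. By
Lemma~\ref{noeth}(2), we may assume this for all limit pairs whose group is a
proper quotient of $H$. By Corollary~\ref{easy}(2), we may assume that $H$ does
not embed into $\widehat\Gamma$.

Suppose that $H=U*V$ with $A\le U$ and $U,V\ne1$. Both factors are proper
retracts, so the induction hypothesis applies to $(U,A)$ and $(V,1)$. Thus $U$
and $V$ embed into a common iterated extension $E$. By Lemma~\ref{britton}(2),
$H$ embeds into an extension of a centralizer of $E$.

Suppose that $H=\langle U,t\mid[t,C]=1\rangle$ with $A\le U$ and $C$ abelian.
If $C=1$, then $H$ is cyclic and embeds into $\Gamma$, or we are in the
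previous case. Let $C\ne1$. The proper retract $U$ embeds into an iterated
extension $E$. Let $M$ be the centralizer of $C$ in $E$. An element of
$U\cap M$ commutes with $t$, by transitivity of commutation in $H$, and so it
lies in $C$. By Lemma~\ref{britton}(1), $H$ embeds into $E(M)$.

In the remaining case Theorem~\ref{B} gives $T_1,\dots,T_m$ and $F$. By
Lemma~\ref{noeth}(1), the inclusion $H\le\up\Gamma$ has the form $(h_n)$.
Almost all $h_n$ are the identity on $A$, as $A$ is finitely generated. Twist
each of them into a homomorphism $h_n'$ that kills an element of $F$. Since $F$
is finite, $h'=(h_n')$ is not injective. The induction hypothesis, applied to
$(h'(H),A)$, gives a homomorphism $f$ from $H$ to an iterated extension of
$\Gamma$ with $\ker f=\ker h'$. By Lemma~\ref{noeth}(1), almost all $h_n'$ kill
$\ker f$. The corresponding $h_n$ separate $H$, and by (T2) they are obtained
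from the $h_n'$ by twists along the $T_j$. Theorem~\ref{C} gives the required
embedding.

By Section~\ref{lyndon}, the case $A=1$ is the last assertion of
Theorem~\ref{A}. Now let $H$ be $\Gamma$-universally equivalent to $\Gamma$.
List the equations and inequations, with constants from $\Gamma$, satisfied by
a finite generating tuple of $H$. For each $n$, the first $n$ of them have a
solution in $\Gamma$. These solutions define a $\Gamma$-embedding
$H\to\up\Gamma$. The case $A=\Gamma$ then gives a $\Gamma$-embedding of $H$
into an iterated extension of $\Gamma$, and hence into $\Gamma^{\Z[t]}$.

Conversely, let $H$ be a finitely generated $\Gamma$-subgroup of
$\Gamma^{\Z[t]}$. Then $\Gamma\le H\le E$ for an iterated extension $E$ of
$\Gamma$. Universal sentences pass to subgroups, so by
Corollary~\ref{easy}(1) all three groups are $\Gamma$-universally equivalent.
\qed

\end{document}
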